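\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{Opposite Vertices of Generalized Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank asked whether a base polyhedron that contains the origin and has all its vertices in $\{-1,0,1\}^n$ must have two vertices that sum to zero. We show that the question is equivalent to the same question for generalized polymatroids. We answer it affirmatively for every generalized polymatroid that is closed under setting coordinates to zero. These polytopes correspond to arbitrary pairs of matroids. We also answer it for Minkowski sums of hypersimplices, for two-step flag matroid polytopes, and for base polyhedra whose vertices have at most one zero coordinate. We do not settle the question in full.
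\end{abstract}

\maketitle

\section{Introduction}
\epigraph{\textit{The way up and the way down are one and the same.}}{\textsc{Heraclitus}}

A polytope that contains the origin need not look alike in opposite directions. The triangle whose vertices are the permutations of $(2,-1,-1)$ is an integral base polyhedron centered at the origin, yet the negative of each vertex lies outside it. Andr\'as Frank asked whether some symmetry is forced when the coordinates are smaller \cite{egres}.

\medskip
\noindent\textbf{Frank's question.} \emph{Suppose that a base polyhedron contains the origin and has all its vertices in $\{-1,0,1\}^n$. Must it have a vertex $y$ such that $-y$ is also a vertex?}
\medskip

If no vertex has a zero coordinate, the polyhedron is a dilated and shifted matroid polytope, and Edmonds' matroid partition theorem \cite{edmonds65} gives the answer yes. Zero coordinates cause the difficulty. An integer point with a zero coordinate can be the midpoint of an edge, so integrality theorems no longer produce vertices.

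We work with generalized polymatroids, which include base polyhedra. This does not change the answer to the question. Nor does it change the answer to ask only for opposite points on faces of dimension $o(n)$ (Theorem~\ref{thm:equiv}).

We call a generalized polymatroid \emph{hereditary} if it is closed under setting coordinates to zero. Our main result is that the answer is yes for all hereditary generalized polymatroids (Theorem~\ref{thm:main}). In combinatorial terms, any two matroids $M^+$ and $M^-$ on a set $E$ have disjoint common independent sets $A$ and $C$ whose closures satisfy
\[
\cl^+(A)\cup\cl^-(C)=E=\cl^+(C)\cup\cl^-(A).
\]
The sets can be chosen so that $|A|+|C|$ is as large as possible, although not every largest pair will do (Example~\ref{ex:k4}). We prove the result with an exchange process that leaves one of the two unions unchanged. If the process could circulate forever without making the other union equal to $E$, some set would have larger rank in each matroid than in the other.

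We then answer the question for two classes that need not be hereditary. One consists of all Minkowski sums of hypersimplices (Proposition~\ref{prop:hyper}). The other consists of the sums of the base polytopes of a matroid and one of its quotients (Proposition~\ref{prop:flag}). The second result extends the classical case from vertices with no zero coordinate to vertices with at most one (Corollary~\ref{cor:onezero}).

These results fall short of a complete solution. We neither prove nor refute the statement for arbitrary base polyhedra.

\subsection*{Related Literature}\hfill\\
Frank's question is recorded in the Egres Open collection \cite{egres}. We know of no earlier work on it beyond the case without zero coordinates. Barba et al.\ \cite{barba} show that every $d$-dimensional polytope containing the origin has opposite points on faces of dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. Frank's question asks for both dimensions to be zero.

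The closest problem that we know is the pricing conjecture of D\"utting and V\'egh, studied by B\'erczi, Kakimura, and Kobayashi \cite{bkk}. For two matroids with a common basis, it asks for weights under which all lightest bases of the first matroid and all heaviest bases of the second are common bases. Generic such weights give a vertex $y$ of the difference of the two base polytopes for which $-y$ also lies in that difference. The conjecture is proved in \cite{bkk} when both matroids are strongly base orderable and when one is a simple partition matroid. Our main theorem concerns independence polytopes and does not imply their conjecture. On the other hand, it allows arbitrary matroids and makes both points vertices.

Two further lines of work bear on our proofs. The first is the packing of common independent sets. Davies and McDiarmid \cite{dm} solve this problem for strongly base orderable matroids, and the graphic matroid of $K_4$ is the standard obstruction outside that class. Our example is a variant of this obstruction. B\'erczi and Schwarcz \cite{bs} show that deciding whether the ground set splits into two common bases requires exponentially many independence queries. The second is the multiple exchange theorem of Brylawski, Greene, and Woodall \cite{brylawski,greene,woodall}, recently extended by Oki and Schwarcz \cite{os}. Proposition~\ref{prop:flag} rests on a form of that theorem, and we follow Woodall's proof by matroid intersection. Proposition~\ref{prop:hyper} uses the classical device of coloring an Euler tour alternately.

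Section~\ref{sec:model} gives the definitions. Section~\ref{sec:main} presents the exchange process and the main result. Section~\ref{sec:base} relates generalized polymatroids to base polyhedra, Section~\ref{sec:classes} treats the other classes, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}
Let $E$ be a finite set. For $x\in\R^E$ and $S\subseteq E$, write $x(S)=\sum_{e\in S}x_e$, and let $\chi_S$ be the indicator vector of $S$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$.

A \df{generalized polymatroid} is a polytope
\[
R=\{x\in\R^E : p(S)\le x(S)\le b(S)\text{ for all }S\subseteq E\},
\]
where $b$ is submodular, $p$ is supermodular, $b(\emptyset)=p(\emptyset)=0$, and
\begin{equation}\label{eq:cross}
b(S)-p(T)\ge b(S\setminus T)-p(T\setminus S)\quad\text{for all }S,T\subseteq E.
\end{equation}
It is a \df{base polyhedron} if $p(E)=b(E)$, and it is \df{integral} if its vertices are integer vectors.\footnote{The integer points of an integral generalized polymatroid form an M$^\natural$-convex set, and those of an integral base polyhedron form an M-convex set \cite{murota}.} We use the following standard facts \cite{edmonds70,ft,schrijver}.
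\begin{enumerate}[(F1)]
\item We have $b(S)=\max_{x\in R}x(S)$ and $p(S)=\min_{x\in R}x(S)$. The polytope is integral if and only if $b$ and $p$ are integer valued.
\item A product of integral generalized polymatroids is an integral generalized polymatroid. A nonempty intersection of an integral generalized polymatroid with the hyperplane $x(E)=0$ is an integral base polyhedron.
\item The vertices of a base polyhedron are the vectors of increments of $b$ along the orderings of $E$. Adding the functions $b$ of two base polyhedra corresponds to taking their Minkowski sum.
\item Two matroids on $E$ with rank functions $r_1$ and $r_2$ have a common independent set of size $k$ if and only if $r_1(X)+r_2(E\setminus X)\ge k$ for all $X\subseteq E$. If their base polytopes intersect, they have a common basis.
\end{enumerate}

We call $R$ \df{admissible} if it is an integral generalized polymatroid with $0\in R\subseteq[-1,1]^E$. It has \df{opposite vertices} if $y$ and $-y$ are both vertices for some $y$. We allow $y=0$. Frank's question is whether every admissible base polyhedron has opposite vertices.

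For a point $y$ of a polytope $R$, let $d_R(y)$ be the dimension of the smallest face containing $y$. This is the dimension of the linear space of vectors $u$ such that $y\pm\varepsilon u\in R$ for some $\varepsilon>0$. In particular, $y$ is a vertex exactly when $d_R(y)=0$.

\section{Finding Opposite Vertices}\label{sec:main}
Let $M^+$ and $M^-$ be matroids on $E$, with rank functions $r^+,r^-$ and closure operators $\cl^+,\cl^-$. Define
\[
R(M^+,M^-)=\{x\in\R^E : -r^-(S)\le x(S)\le r^+(S)\text{ for all }S\subseteq E\}.
\]
Its integer points are the vectors $\chi_A-\chi_C$ such that $A$ and $C$ are disjoint, $A$ is independent in $M^+$, and $C$ is independent in $M^-$.

A \df{packing} is an ordered pair $(A,C)$ of disjoint sets, each independent in both matroids. Packings correspond to the integer points $y$ such that both $y$ and $-y$ lie in $R(M^+,M^-)$. A packing is \df{maximum} if no packing has a larger value of $|A|+|C|$.

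\subsection{An Example}\hfill\\
A packing that covers $E$ gives two opposite corners of the cube, and hence opposite vertices. There may be no such packing, and then a maximum packing can fail to give opposite vertices.

\begin{example}\label{ex:k4}
Let $E=\{12,13,14,23,24,34\}$ be the edge set of $K_4$, and let $M^+$ be its graphic matroid. Let $M^-$ be the matroid whose only circuits are $\{12,34\}$ and $\{13,24\}$.

No packing covers $E$. Both of its sets would be spanning trees. The complement of a star is a triangle, so both would be paths. A spanning path contains a perfect matching, and only one of the three perfect matchings is independent in $M^-$.

Hence $A=\{12,14,23\}$ and $C=\{13,34\}$ form a maximum packing. However, $C\cup\{24\}$ is independent in $M^+$, and $A\cup\{24\}$ is independent in $M^-$. Thus both points $\chi_C-\chi_A\pm\chi_{\{24\}}$ belong to $R(M^+,M^-)$, and $\chi_C-\chi_A$ is not a vertex.\qed
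\end{example}

\subsection{Hereditary Polytopes}\hfill\\
The polytopes $R(M^+,M^-)$ have a description that does not mention matroids.

\begin{definition}
A polytope $R\subseteq\R^E$ is \textbf{hereditary} if replacing any coordinate of a point of $R$ by zero gives a point of $R$.
\end{definition}

Such polytopes are also called locally anti-blocking \cite{kos}. They need not have any symmetry.

\begin{lemma}\label{lem:char}
A polytope is admissible and hereditary if and only if it equals $R(M^+,M^-)$ for some matroids $M^+$ and $M^-$.
\end{lemma}

For a packing $(A,C)$, let
\[
N(A,C)=E\setminus\bigl(\cl^+(A)\cup\cl^-(C)\bigr).
\]

\begin{lemma}\label{lem:vertex}
Let $(A,C)$ be a packing. Then $\chi_A-\chi_C$ is a vertex of $R(M^+,M^-)$ if and only if $N(A,C)=\emptyset$.
\end{lemma}

We therefore need a packing for which $N(A,C)$ and $N(C,A)$ are both empty.

\subsection{The Exchange Process}\label{sec:process}\hfill\\
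Let $(A,C)$ be a maximum packing. Call an element $k$ \df{exposed} at $(A,C)$ if $k\in N(C,A)$. Such an element lies outside $A\cup C$. Moreover, $A+k$ is independent in $M^-$, and $C+k$ is independent in $M^+$.

Since the packing is maximum, $A+k$ is dependent in $M^+$, and $C+k$ is dependent in $M^-$. Let $D^+(A,k)$ be the unique circuit of $M^+$ in $A+k$, and let $D^-(C,k)$ be the unique circuit of $M^-$ in $C+k$.

\medskip
\noindent\textbf{Exchange Process.} A step from a maximum packing $(A,C)$ consists of choosing an exposed element $k$ and doing one of the following.
\begin{description}
\item[Left exchange] Choose $a\in D^+(A,k)-k$, and replace $A$ by $A+k-a$.
\item[Right exchange] Choose $c\in D^-(C,k)-k$, and replace $C$ by $C+k-c$.
\end{description}
\medskip

A step may expose elements that were not exposed before, so it is not evident that the process makes progress. Appendix~\ref{app:illustration} shows it at work in Example~\ref{ex:k4}. The next lemma is the heart of the argument.

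\begin{lemma}\label{lem:process}
From every maximum packing $(A,C)$, some finite sequence of steps, possibly empty, leads to a maximum packing $(A',C')$ with
\[
N(A',C')=N(A,C)\qquad\text{and}\qquad N(C',A')=\emptyset.
\]
\end{lemma}

Applying the lemma twice gives our main result.

\begin{theorem}\label{thm:main}
Every admissible hereditary polytope $R$ has opposite vertices $y$ and $-y$. They can be chosen so that no integer point of $R\cap(-R)$ has more nonzero coordinates than $y$.
\end{theorem}

\section{Base Polyhedra and Generalized Polymatroids}\label{sec:base}
Frank's question is posed for base polyhedra. The following theorem shows that each admissible polytope is nevertheless an instance of it: if one had no opposite vertices, the answer to the question would be no.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Every admissible polytope has opposite vertices.
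\item Every admissible base polyhedron has opposite vertices.
\item There is a function $g$ with $g(n)/n\to0$ such that every admissible base polyhedron $B\subseteq\R^n$ contains points $y$ and $-y$ with $d_B(y)+d_B(-y)\le g(n)$.
\end{enumerate}
\end{theorem}

The points in (iii) need not be integral. Thus an approximate rounding argument with sublinear error would already answer the question exactly.

We can also state a consequence of Theorem~\ref{thm:main} directly for base polyhedra, by adding coordinates that absorb the sum.

\begin{corollary}\label{cor:lift}
Let $M^+$ and $M^-$ be matroids on $E$, and let $F$ be a set disjoint from $E$ with $|F|\ge|E|$. Then
\[
\{(x,w)\in R(M^+,M^-)\times[-1,1]^F : x(E)+w(F)=0\}
\]
is an admissible base polyhedron with opposite vertices.
\end{corollary}

\section{Further Classes}\label{sec:classes}
We now turn to two families of base polyhedra for which different arguments apply.

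\subsection{Sums of hypersimplices}\hfill\\
For $S\subseteq E$ and an integer $k$ with $0\le k\le|S|$, the \df{hypersimplex} $\Delta(k,S)$ is the convex hull of the indicator vectors of the $k$-element subsets of $S$. Sums of hypersimplices include the hypergraphic polytopes, where every summand has $k=1$.

\begin{proposition}\label{prop:hyper}
If an admissible base polyhedron is an integer translate of a Minkowski sum of hypersimplices, then it has opposite vertices.
\end{proposition}

The proof turns the polyhedron into an orientation problem on a multigraph and assigns signs alternately along Euler tours. A tour of odd length leaves one edge without a sign. Integer potentials for a minimum-cost flow identify an edge that can be left out for both vertices at once.

\subsection{Flag matroid polytopes}\hfill\\
Write $P(M)$ for the base polytope of a matroid $M$. Let $M$ and $M'$ be matroids on $E$ with rank functions $r$ and $r'$. Then $M'$ is a \df{quotient} of $M$ if
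\[
r'(T)-r'(S)\le r(T)-r(S)\quad\text{whenever }S\subseteq T\subseteq E.
\]
In this case, $P(M)+P(M')$ is called a two-step flag matroid polytope.

\begin{proposition}\label{prop:flag}
Let $M'$ be a quotient of $M$. If $P(M)+P(M')-\chi_E$ contains the origin, then it has opposite vertices.
\end{proposition}

Taking $M'=M$ gives the classical case. The proposition also covers a larger class that is defined by the vertices alone.

\begin{corollary}\label{cor:onezero}
If every vertex of an admissible base polyhedron has at most one zero coordinate, then the polyhedron has opposite vertices.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}
We showed that Frank's question is a question about all generalized polymatroids in the cube that are integral and contain the origin. We answered it for the hereditary ones, with no restriction on the two underlying matroids, and for two further families of base polyhedra.

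The general question remains open. Our exchange process uses heredity at one point: an exposed element can replace \emph{any} other element of its circuit. Without heredity some of these replacements are infeasible, and the rank comparison in the proof of Lemma~\ref{lem:process} breaks down. Base polyhedra whose vertices have at most two zero coordinates are a natural next case. We also do not know whether opposite vertices of a hereditary polytope can be found in polynomial time when their support is not required to be largest.

\appendix

\section{An Illustration of the Exchange Process}\label{app:illustration}
In Example~\ref{ex:k4}, start from $A=\{12,14,23\}$ and $C=\{13,34\}$. Since $A$ is a spanning tree, $N(A,C)=\emptyset$. The edge $24$ is exposed, and its two circuits are
\[
D^+(A,24)=\{12,14,24\},\qquad D^-(C,24)=\{13,24\}.
\]

The only right exchange replaces $13$ by $24$ in $C$. The edge $13$ then becomes exposed, and another right exchange returns to the start. So the process can cycle.

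Consider instead the left exchange that replaces $14$ by $24$. It gives $A'=\{12,23,24\}$, which is again a spanning tree. The only edge outside $A'\cup C$ is $14$. It forms a triangle with $C$, so it is not exposed. Both $N(A',C)$ and $N(C,A')$ are now empty. With coordinates in the order $12,13,14,23,24,34$, the opposite vertices are
\[
\pm(1,-1,0,1,1,-1).
\]

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:char}]
Let $R$ be admissible and hereditary, with defining functions $p$ and $b$. Take $S\subseteq T$. By (F1), some $x\in R$ has $x(S)=b(S)$. Setting the coordinates in $T\setminus S$ to zero shows that $b(T)\ge b(S)$. Thus $b$ is nondecreasing. It is also submodular and integer valued, with $b(\emptyset)=0$ and $b(\{e\})\le1$ for all $e$. Hence $b$ is a matroid rank function. The same argument applies to $-p$.

Conversely, let $b=r^+$ and $p=-r^-$. Inequality \eqref{eq:cross} holds because both rank functions are nondecreasing. So $R(M^+,M^-)$ is an integral generalized polymatroid. It contains the origin, and the inequalities for singletons place it in the cube. If $x$ belongs to it, then
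\[
-r^-(S)\le -r^-(S-e)\le x(S-e)\le r^+(S-e)\le r^+(S)
\]
for all $S$ and $e$. Hence it is hereditary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vertex}]
Let $y=\chi_A-\chi_C$. If $k\in N(A,C)$, then $k\notin A\cup C$, the set $A+k$ is independent in $M^+$, and $C+k$ is independent in $M^-$. Both points $y\pm\chi_{\{k\}}$ lie in the polytope, so $y$ is not a vertex.

Suppose that $N(A,C)=\emptyset$. The following inequalities are valid for the polytope and tight at $y$:
\begin{align*}
x_a&\le1 &&(a\in A),\\
x_c&\ge-1 &&(c\in C),\\
x(A+k)&\le|A| &&(k\in\cl^+(A)\setminus(A\cup C)),\\
x(C+k)&\ge-|C| &&(k\in\cl^-(C)\setminus(A\cup C)).
\end{align*}
Every element outside $A\cup C$ occurs as $k$ in one of the last two families. So the corresponding equations determine every coordinate, and $y$ is a vertex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:process}]
We first check that a step preserves maximum packings and the set $N(A,C)$. After a left exchange, $A+k-a$ is independent in $M^+$ and has the same $M^+$-closure as $A$, because $a$ and $k$ lie on the unique circuit of $A+k$. It is independent in $M^-$ because $A+k$ is. It has size $|A|$ and is disjoint from $C$. So the new pair is a maximum packing with the same $\cl^+(A)$ and $\cl^-(C)$. Right exchanges are symmetric. It remains to show that a packing with no exposed element can be reached.

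Form the finite directed graph whose nodes are the packings reachable from the initial one and whose arcs are all possible steps. Choose a strongly connected component $\K$ that no arc leaves. Let $L$ be the set of elements that are exposed at some packing in $\K$. We show that $L=\emptyset$.

\medskip
\noindent\emph{Step 1: the circuits of exposed elements lie in $L$.} Let $k$ be exposed at $(A,C)\in\K$, and let $a\in D^+(A,k)-k$. The left exchange that replaces $a$ by $k$ leads to a packing in $\K$. By strong connectivity, a sequence of steps within $\K$ leads back to $(A,C)$. One of these steps inserts $a$ into the first set, and only exposed elements are inserted. Hence $a\in L$. The same reasoning applies to right exchanges, so
\begin{equation}\label{eq:circuits}
D^+(A,k)\subseteq(A\cap L)+k,\qquad D^-(C,k)\subseteq(C\cap L)+k.
\end{equation}

\noindent\emph{Step 2: two closures are constant on $\K$.} A left exchange within $\K$ replaces $A\cap L$ by $(A\cap L)+k-a$. By \eqref{eq:circuits}, the elements $a$ and $k$ lie on an $M^+$-circuit inside $(A\cap L)+k$. So the exchange preserves $\cl^+(A\cap L)$. A right exchange does not change $A$. Therefore $\cl^+(A\cap L)$ is the same for all $(A,C)\in\K$. By symmetry, so is $\cl^-(C\cap L)$.

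\medskip
\noindent\emph{Step 3: comparing ranks.} Each $k\in L$ is exposed at some packing in $\K$. By \eqref{eq:circuits}, it belongs to both closures from Step~2 at that packing, and hence at every packing in $\K$. Since $A$ and $C$ are independent, this gives
\begin{equation}\label{eq:ranks}
r^+(L)=|A\cap L|,\qquad r^-(L)=|C\cap L|\qquad\text{for all }(A,C)\in\K.
\end{equation}
Suppose that $L\ne\emptyset$, and let $k$ be exposed at $(A,C)\in\K$. Then $(A\cap L)+k$ is a subset of $L$ that is independent in $M^-$. Likewise, $(C\cap L)+k$ is a subset of $L$ that is independent in $M^+$. As $k\notin A\cup C$, equation \eqref{eq:ranks} yields
\[
r^-(L)\ge r^+(L)+1\qquad\text{and}\qquad r^+(L)\ge r^-(L)+1.
\]
This is a contradiction. Hence no packing in $\K$ has an exposed element, and any packing in $\K$ can serve as $(A',C')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:char}, we have $R=R(M^+,M^-)$ for two matroids. Lemma~\ref{lem:process}, applied to any maximum packing, gives a maximum packing $(A',C')$ with $N(C',A')=\emptyset$.

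The reversed pair $(C',A')$ is also a maximum packing. Applying Lemma~\ref{lem:process} to it gives a maximum packing $(C'',A'')$ with
\[
N(C'',A'')=N(C',A')=\emptyset\qquad\text{and}\qquad N(A'',C'')=\emptyset.
\]
By Lemma~\ref{lem:vertex}, both $y=\chi_{A''}-\chi_{C''}$ and $-y$ are vertices. The integer points of $R\cap(-R)$ correspond to packings, so none has larger support than $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Statement (i) implies (ii), and (ii) implies (iii) with $g=0$. Assume (iii), and let $R\subseteq\R^m$ be admissible, where $m\ge1$. Choose a positive integer $t$ with $g(mt)+2<t$. By (F2), the set $B$ of points of the product $R^t$ whose coordinates sum to zero is an admissible base polyhedron. Let $y=(y^1,\dots,y^t)$ and $-y$ be the points of $B$ given by (iii).

The two-sided feasible directions of $R^t$ at $y$ form the direct sum of those of $R$ at $y^1,\dots,y^t$. Passing to $B$ imposes one linear equation on this space. Hence $\sum_i d_R(y^i)\le d_B(y)+1$, and similarly for $-y$. It follows that
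\[
\sum_{i=1}^t\bigl(d_R(y^i)+d_R(-y^i)\bigr)\le g(mt)+2<t.
\]
The summands are nonnegative integers, so one of them is zero. For that index $i$, the points $y^i$ and $-y^i$ are vertices of $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
The polytope is an admissible base polyhedron by Lemma~\ref{lem:char} and (F2). Let $y$ and $-y$ be opposite vertices of $R(M^+,M^-)$. Since $y(E)$ is an integer with $|y(E)|\le|F|$, there is a vector $w\in\{-1,0,1\}^F$ with $w(F)=-y(E)$ and at most one zero coordinate.

At each of the points $\pm(y,w)$, every two-sided feasible direction of the product $R(M^+,M^-)\times[-1,1]^F$ is supported on the zero coordinates of $w$. No nonzero such direction has coordinate sum zero. Hence both points are vertices of the stated polytope.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyper}]
Write $B=z+\sum_{v\in V}\Delta(k_v,E_v)$, where $z$ is an integer vector.

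\medskip
\noindent\emph{Step 1: reduction to a multigraph.} A face of a Minkowski sum is a sum of faces, and a face of a hypersimplex is an integer translate of a hypersimplex. We may therefore replace $B$ by its smallest face containing the origin, so that the origin is in the relative interior. Absorbing one-point summands into $z$, we may also assume that $0<k_v<|E_v|$ for all $v$.

If $e$ lies in $n_e$ of the sets $E_v$, then $x_e$ ranges over $[z_e,z_e+n_e]$ on $B$. This interval lies in $[-1,1]$ and has $0$ in its relative interior. So either $n_e=z_e=0$, in which case we discard $e$, or $n_e=2$ and $z_e=-1$. Thus $E$ is the edge set of a loopless multigraph on $V$, and $E_v$ is the set of edges at node $v$.

\medskip
\noindent\emph{Step 2: a flow and its potentials.} Consider vectors $t=(t_{v,e})_{v\in V,\,e\in E_v}$ with entries in $[-1,1]$ such that
\[
t_{u,e}=-t_{v,e}\ \text{ for each edge }e=uv,\qquad \sum_{e\in E_v}t_{v,e}=2k_v-|E_v|\ \text{ for each }v.
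\]
Such vectors exist. Indeed, $0\in B$ gives points $x^v\in\Delta(k_v,E_v)$ with sum $\chi_E$, and we can take $t_{v,e}=2x^v_e-1$.

Minimize the sum of $|t_{v,e}|$ over the edges, counting each edge once. This is a minimum-cost flow problem with integer demands, in which each edge is replaced by two opposite arcs of unit capacity and unit cost. It has an integer optimal solution $t$ and integer optimal potentials $(\theta_v)_{v\in V}$ \cite{schrijver}. By complementary slackness, each edge $e=uv$ satisfies
\[
t_{v,e}=1\ \Longrightarrow\ \theta_v\ge\theta_u+1,\qquad\qquad t_{v,e}=0\ \Longrightarrow\ |\theta_u-\theta_v|\le1.
\]

Let $H$ be the set of edges on which $t$ vanishes. Orient every other edge $e$ toward the end $v$ with $t_{v,e}=1$. Let $i_v$ be the number of edges oriented toward $v$, and let $h_v$ be the degree of $v$ in $H$. The equation at $v$ reads
\begin{equation}\label{eq:degree}
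k_v=i_v+h_v/2.
\end{equation}
In particular, every degree in $H$ is even.

\medskip
\noindent\emph{Step 3: assigning signs.} In each component of $H$ that has an edge, take an Euler tour $v_0,e_1,v_1,\dots,e_m,v_m=v_0$. The differences $\theta_{v_j}-\theta_{v_{j-1}}$ lie in $\{-1,0,1\}$ and sum to zero. If $m$ is odd, one of them must be zero. In that case, start the tour so that the ends of $e_m$ have equal potentials, and call $e_m$ \emph{special}. The special edges lie in different components of $H$, so they form a matching.

Put each nonspecial edge $e_j$ of each tour into $A$ if $j$ is odd and into $C$ if $j$ is even. Let $y=\chi_A-\chi_C$.

\medskip
\noindent\emph{Step 4: both $y$ and $-y$ are vertices.} Orient each special edge $e_m$ toward $v_{m-1}$. Now every edge outside $A\cup C$ is oriented. Let $S_v$ consist of $A\cap E_v$ together with the edges oriented toward $v$. Each passage of a tour through $v$ uses exactly one edge of $S_v$. Hence $|S_v|=k_v$ by \eqref{eq:degree}. Also,
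\[
y=\sum_{v\in V}\chi_{S_v}-\chi_E .
\]

The potential is constant along special edges and increases strictly along all other oriented edges. A directed cycle could therefore use only special edges, and these form a matching. So the orientation is acyclic. Number the nodes by $\nu:V\to\{1,\dots,|V|\}$ so that $\nu$ increases along oriented edges. Define weights by $w_e=0$ on $A$, by $w_e=-|V|-1$ on $C$, and by $w_e=-\nu(v)$ if $e$ is oriented toward $v$.

At each node $v$, every edge of $S_v$ has larger weight than every edge of $E_v\setminus S_v$. Thus $\chi_{S_v}$ is the unique maximizer of $w$ on $\Delta(k_v,E_v)$, and $y$ is the unique maximizer of $w$ on $B$. So $y$ is a vertex.

For $-y$, interchange $A$ and $C$, and orient each special edge toward $v_0$ instead. Each passage of a tour through a node again uses exactly one selected edge, and the rest of the argument is unchanged.
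\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
The hypothesis says that $P(M)$ meets $\chi_E-P(M')$, which is the base polytope of the dual of $M'$. By (F4), we can partition $E$ into a basis $D$ of $M$ and a basis $A$ of $M'$.

Let $M^*$ be the dual of $M$. It has rank $|A|$, and its rank function is $r^*(Y)=|Y|+r(E\setminus Y)-r(E)$. For each $X\subseteq D$,
\begin{align*}
r^*(D\setminus X)&=r(X\cup A)-|X|=r(X\cup A)-r(X)\\
&\ge r'(X\cup A)-r'(X)=|A|-r'(X),
\end{align*}
where the inequality is the quotient property. Apply (F4) to the restrictions of $M'$ and $M^*$ to $D$. It gives a set $C\subseteq D$ of size $|A|$ that is independent in both. Thus $C$ is a basis of $M'$, and $E\setminus C$ is a basis of $M$.

Let $y=\chi_A-\chi_C$, so that $y=\chi_{E\setminus C}+\chi_A-\chi_E$. Among the sets of size $|A|$, only $A$ maximizes $S\mapsto y(S)$. Among the sets of size $|E\setminus C|$, only $E\setminus C$ does. Hence $y$ is the unique maximizer of $x\mapsto y\cdot x$ on $P(M)+P(M')-\chi_E$, and so it is a vertex. Interchanging $A$ and $C$ shows that $-y$ is a vertex as well.
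\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:onezero}]
Let $b$ be the submodular function of the polyhedron $B$, and put $h(S)=b(S)+|S|$. Write $\delta(e\mid S)=h(S+e)-h(S)$ for $e\notin S$. By (F3), these increments lie in $\{0,1,2\}$, and at most one increment along any ordering of $E$ equals $1$. In particular, $h(S)$ is even whenever $\delta(e\mid S)=1$.

Define $r=\lceil h/2\rceil$ and $r'=\lfloor h/2\rfloor$. Adding $e$ to $S$ raises $r$ by one if $\delta(e\mid S)\ge1$ and otherwise leaves it unchanged. It raises $r'$ by one if $\delta(e\mid S)=2$ and otherwise leaves it unchanged. Since $\delta(e\mid S)$ is nonincreasing in $S$, both $r$ and $r'$ are submodular. They are therefore the rank functions of matroids $M$ and $M'$. Each increment of $r'$ is at most the corresponding increment of $r$, so $M'$ is a quotient of $M$.

Finally, $h=r+r'$, so (F3) gives $B=P(M)+P(M')-\chi_E$. Proposition~\ref{prop:flag} completes the proof.
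\end{proof}

\end{document}
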